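\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\ER}{\mathbf{ER}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title[Rogers semilattices of finite families]{On the isomorphism types of Rogers semilattices of finite families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isomorphism problem for the Rogers semilattices of finite families of computably enumerable sets, which goes back to Ershov. Two such semilattices are isomorphic if and only if the two families, ordered by inclusion, become isomorphic when their maximal members are removed. The isomorphism can be chosen computable on indices, and elementary equivalence coincides with isomorphism. The proof rests on a strong minimal cover which turns into a prescribed degree when a $\Sigma^0_3$ event occurs. Finally, we show that all of these semilattices are intervals of degrees of finite equivalence relations under computable reducibility.
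\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation $R$ on $\omega$ is \emph{computably reducible} to $S$, written $R\leq_c S$, if some computable function induces an injection from the $R$-classes to the $S$-classes. This notion grew out of the theory of numberings~\cite{Er77}, where the classes carry names which reductions must respect. A \emph{numbering} of a family $\mathcal S$ is a surjection $\nu\colon\omega\to\mathcal S$, and $\nu\leq\mu$ means that $\nu=\mu\circ f$ for a computable $f$. Such an $f$ also reduces the kernel $E_\nu$ of $\nu$ to the kernel of $\mu$. Two kinds of degree structure result:
\begin{itemize}
\item the poset $\ER$ of degrees of all equivalence relations on $\omega$, investigated by Andrews, Belin, and San Mauro~\cite{ABS};
\item for each family $\mathcal S$ of c.e.\ sets, the \emph{Rogers semilattice} $\R(\mathcal S)$ of degrees of \emph{computable} numberings of $\mathcal S$, that is, those $\nu$ for which $\{(n,m):m\in\nu(n)\}$ is c.e.
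\end{itemize}

The case of finitely many classes is already substantial. The c.e.\ equivalence relations with finitely many classes form a chain of type $\omega$, but, as is pointed out in~\cite{ABS}, the corresponding part of $\ER$ is much richer. In fact it contains the Rogers semilattice of every finite family as an interval (Proposition~\ref{prop:interval}).

This paper classifies these semilattices. If $\mathcal S$ is finite, then $\R(\mathcal S)$ depends only on the poset $(\mathcal S,\subseteq)$. The problem of determining which finite posets give isomorphic semilattices goes back to Ershov's work of the 1970s; see \cite{Er77,Er03}, and \cite{BG,BM} for the surrounding literature. The chain with two elements gives the c.e.\ $m$-degrees, whose principal ideals were described by Lachlan~\cite{La72}. Ershov and Lavrov~\cite{EL} showed that infinitely many isomorphism types occur. Denisov~\cite{De} characterized the c.e.\ $m$-degrees up to isomorphism, and showed that they are isomorphic to $\R(\{\emptyset,\{1\},\dots,\{k\}\})$ for every $k\geq1$. Later, Ershov gave a necessary condition for isomorphism~\cite{Er03}. He also generalized Denisov's extension theorem and used it to prove that the so-called principal sublattice is definable~\cite{Er06}. To our knowledge, the problem itself has remained open.

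For a finite poset $P$, let $P^\circ$ be the subposet of elements which are not maximal. We prove the following.

\begin{thm}\label{thm:main}
For nonempty finite families $\mathcal S$ and $\mathcal T$ of c.e.\ sets, ordered by inclusion, the following are equivalent.
\begin{enumerate}
\item $\mathcal S^\circ\cong\mathcal T^\circ$.
\item There is an isomorphism from $\R(\mathcal S)$ onto $\R(\mathcal T)$ which, together with its inverse, is induced by a computable function on indices.
\item $\R(\mathcal S)\cong\R(\mathcal T)$.
\item $\R(\mathcal S)$ and $\R(\mathcal T)$ are elementarily equivalent.
\end{enumerate}
\end{thm}

The new content is that (1) implies (2), and hence (3). Denisov's theorem yields the implication from (1) to (3) when $\mathcal S^\circ$ is an antichain. The necessity of (1) is the subject of \cite{Er03,Er06} and we claim no novelty for it. We include a short proof, so that no result of the papers above is needed.

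Denisov's back-and-forth argument matches whole principal ideals, and it stays away from the greatest degree. This is an obstacle once two nonmaximal sets are comparable, since there are then infinitely many degrees which behave like greatest ones, and any given ideal may contain some of them. We proceed differently. At each step we match only finitely many degrees, and one member of each matched pair is a strong minimal cover whose identity we can still change. The oracle $\emptyset''$ enumerates the inequalities which hold on one side, and we use this freedom to reproduce each of them on the other.

Strong minimal covers play a prominent part in~\cite{ABS}, and for Rogers semilattices they go back to~\cite{EL}. Ours come from a tree version of Friedberg's maximal set construction~\cite{Fr}. The use of a computable construction to follow a $\emptyset''$-computation is in the spirit of the fixed point theorems of~\cite{JLSS}. Combining back-and-forth with the recursion theorem is an idea of Pour-El and Kripke~\cite{PK}, used for equivalence relations by Lachlan~\cite{La87}.

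The paper is organized as follows. The rest of this section collects elementary facts. In Section~\ref{sec:covers} we construct the covers, and in Section~\ref{sec:iso} we use them to build isomorphisms. In Section~\ref{sec:def} we define $\mathcal S^\circ$ inside $\R(\mathcal S)$ and complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cons} draws consequences for the $m$-degrees and for $\ER$. For background in computability theory we refer to~\cite{So}.

\subsection{Preliminary material}
Throughout, $P$ and $Q$ are finite posets. It is convenient to allow numberings which are neither total nor onto.

\begin{defn}
A \emph{$P$-map} is a partial function $\nu$ from $\omega$ to $P$ such that $\{n\in\dom\nu:\nu(n)\geq p\}$ is c.e.\ for every $p\in P$. We write $\nu\leq\mu$ if there is an algorithm which, given $n\in\dom\nu$, returns either a number $m\in\dom\mu$ with $\mu(m)=\nu(n)$, or the element $\nu(n)$ of $P$ itself. The poset of degrees of $P$-maps is $\R(P)$.
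\end{defn}

Equivalently, a $P$-map is the limit of a computable approximation in which a value, once assigned, can only increase. We index $P$-maps as follows. Read $W_e$ as an enumeration of pairs $(n,p)$, and when $(n,p)$ appears, give $n$ the value $p$ if it has no value yet or its current value is below $p$. The limit is a $P$-map $\nu_e$. If $W_e=\{(n,p):p\leq\nu(n)\}$ for a $P$-map $\nu$, then $\nu_e=\nu$. An index of a degree is an index of one of its members.

Changing finitely many values of a $P$-map does not change its degree. If $P\neq\emptyset$, we can effectively replace any $P$-map by an equivalent one which is total and onto: enumerate its domain, and intersperse the elements of $P$ as constant values. Between such maps, $\leq$ is the usual reducibility of numberings.

Now let $\mathcal S$ be a finite family of c.e.\ sets. Each $A\in\mathcal S$ has a finite subset which is contained only in those members of $\mathcal S$ that contain $A$. It follows that the computable numberings of $\mathcal S$ are exactly the total $(\mathcal S,\subseteq)$-maps onto $\mathcal S$. So the two meanings of $\R(\mathcal S)$ agree, and from now on we work with posets.

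The poset $\R(P)$ is an upper semilattice, with join given by the usual operation $\oplus$. Its least element $0$ consists of the partial computable maps. The relation $\nu_e\leq\nu_i$ is $\Sigma^0_3$, and therefore c.e.\ in $\emptyset''$.

\begin{lemma}\label{lem:dist}
Every degree below that of $\nu$ contains a restriction $\nu\res W$ with $W$ c.e. Consequently, $\R(P)$ is distributive: if $x\leq y\vee z$, then $x=y'\vee z'$ for some $y'\leq y$ and $z'\leq z$.
\end{lemma}

\begin{proof}
Given a reduction of $\mu$ to $\nu$, let $W$ be the set of numbers which it returns on $\dom\mu$. Then $\mu\equiv\nu\res W$. For the second statement, note that a restriction of $\nu\oplus\nu'$ is the join of restrictions of $\nu$ and of $\nu'$.
\end{proof}

Let $U\subseteq P$ be upward closed. By Lemma~\ref{lem:dist}, $\R(U)$ is an ideal of $\R(P)$. If $x$ is the degree of $\nu$, let $x^U$ be the degree of $\nu\res\nu^{-1}(U)$. Since reductions preserve values, $x\mapsto x^U$ is well defined and monotone. It is computable on indices and preserves joins, and for upward closed $U,V$ we have
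\begin{equation}\label{eq:proj}
(x^U)^V=x^{U\cap V},\qquad x^{U\cup V}=x^U\vee x^V.
\end{equation}
The ideal $\R(U)$ has a greatest element $\one_U$, namely the degree of the map $\langle e,n\rangle\mapsto\nu_e(n)$ restricted to the preimage of $U$. Clearly $x^U$ is the infimum $x\wedge\one_U$. We write $P_{\geq p}$ and $P_{>p}$ for the obvious upward closed sets, and put
\[
\bu_p=\one_{P_{\geq p}},\qquad \bb_p=\one_{P_{>p}}=\bigvee_{q>p}\bu_q .
\]
If $p$ is maximal, then $\bu_p=0$. A degree is \emph{join-irreducible} if it is not $0$ and is not the join of two smaller degrees.

\begin{lemma}\label{lem:basic}
Let $p\in P^\circ$.
\begin{enumerate}
\item There is a nonzero $\bk\leq\bu_p$ with $\bk\wedge\bb_p=0$. In particular, $\bb_p<\bu_p$.
\item For $q\in P$, we have $\bu_p\leq\bu_q$ if and only if $q\leq p$.
\item $\bu_p$ is join-irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $q>p$, and take the map with value $q$ on the halting set and $p$ elsewhere.

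(2) If $q\leq p$, the inequality is clear. If $q\not\leq p$, then $P_{\geq p}\cap P_{\geq q}\subseteq P_{>p}$, so $\bu_p\leq\bu_q$ would give $\bu_p\leq\bb_p$.

(3) Let $\upsilon(\langle e,n\rangle)$ be $\nu_e(n)$ if this is defined and $\geq p$, and let it be $p$ otherwise. Then $\upsilon$ is a total $P$-map of degree $\bu_p$. A reduction of $\upsilon$ to $\mu_0\oplus\mu_1$ splits $\omega$ into computable sets $C_0,C_1$ with $\upsilon\res C_i\leq\mu_i$. By the recursion theorem there is an $e$ such that, for all $n$, $\nu_e(n)=\upsilon(k)$, where $k$ is the number of $m<n$ for which $\langle e,m\rangle$ and $\langle e,n\rangle$ lie in the same $C_i$. Some $C_i$ contains infinitely many numbers $\langle e,n\rangle$, and then $\upsilon\leq\upsilon\res C_i\leq\mu_i$.
\end{proof}

\section{Strong minimal covers with a switch}\label{sec:covers}

In this section $P$ has a least element $p$, and $U=P\smallsetminus\{p\}$ is nonempty. We call $\R(U)$ the \emph{base} of $\R(P)$, and write $\pi x$ for $x^U$. Thus $\pi x$ is the greatest element of the base below $x$.

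Recall that $x>t$ is a \emph{strong minimal cover} of $t$ if every $y<x$ satisfies $y\leq t$. The next theorem is the only priority construction of the paper.

\begin{thm}\label{thm:switch}
Given an index of a degree $t$ in the base, and a program $\Gamma$ to be run with oracle $\emptyset''$, one can compute, without any oracle, an index of a degree $x\in\R(P)$ such that $\pi x=t$ and the following hold.
\begin{enumerate}
\item If $\Gamma$ halts and outputs an index of a degree $z$ with $\pi z=t$, then $x=z$.
\item If $\Gamma$ does not halt, then every $y<x$ satisfies $y\leq t$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta$ be a total $U$-map of degree $t$ which is onto $U$. Consider pairs $(\zeta,g)$ consisting of an index of a $P$-map and an index of a partial computable function. Call such a pair \emph{correct} if $\Gamma$ halts, $\zeta$ is the total map obtained effectively from its output, and $\theta(g(m))=\zeta(m)$ whenever $\zeta(m)\in U$. Correctness is $\Sigma^0_3$. So we can uniformly find a computable sequence of pairs $(\zeta_j,g_j)$ and a uniformly c.e.\ sequence of sets $V_j$ such that the correct pairs are exactly the $(\zeta_j,g_j)$ with $V_j$ infinite. Under the hypothesis of (1) some $V_j$ is infinite. Under that of (2) every $V_j$ is finite.

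We build a total $P$-map $\nu$ and let $x$ be the degree of $\nu\oplus\theta$. Every number is initially \emph{blank}, with value $p$. To \emph{commit} a blank number $n$ to $m$ is to make $\nu(n)$ follow $\theta(m)$ from then on. The number is then no longer blank and takes no further part in the construction. To \emph{dump} a number is to commit it to $0$.

We use a tree of strings over $\{\infty,\fin\}$, with $\infty$ to the left of $\fin$. Nodes of length $2j+1$ are \emph{switch nodes} for $V_j$. If $\sigma$ is such a node, then $\sigma\infty$ has no successors and is called a \emph{$j$-leaf}. The nodes of length $2j$ which are not leaves are \emph{test nodes} for $W_j$. At the end of stage $s$, every blank number $n\leq s$ is located at some node. We say that it is located \emph{beyond} $\sigma$ if that node extends or equals $\sigma$.

\subsubsection*{The construction}
At stage $s$, take the number $s$ in hand and walk from the root until a leaf or a node of length $s$ is reached. The nodes on this walk are \emph{visited}. The steps are as follows.
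\begin{itemize}
\item At a test node $\sigma$ for $W_j$, ask whether two blank numbers located beyond $\sigma\fin$ belong to $W_{j,s}$. If not, go to $\sigma\fin$. If so, dump the number in hand, take one of the two in hand instead, and commit the other to $m$, where $m$ is the number of earlier visits to $\sigma\infty$. Then go to $\sigma\infty$.
\item At a switch node $\sigma$ for $V_j$, go to $\sigma\infty$ if $V_j$ has received a new element since the last visit to $\sigma$. Otherwise go to $\sigma\fin$.
\end{itemize}
Let $\delta$ be the last node of the walk. Place the number in hand at $\delta$, and dump all blank numbers located to the right of $\delta$. If $\delta$ is a leaf which has been visited $m$ times before, give the number just placed the \emph{tag} $m$, replacing any earlier tag.

Finally, apply the \emph{tag rule}. Whenever a blank number with tag $m$ is located at a $j$-leaf, and by now we see that $\zeta_j(m)\in U$ and that $g_j(m)$ converges, commit the number to $g_j(m)$.

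\subsubsection*{The verification}
Let $D$ be the set of numbers which are never committed. Then $\nu^{-1}(U)$ is the complement of $D$, and the commitments reduce $\nu\res\nu^{-1}(U)$ to $\theta$. Hence $\pi x=t$.

The \emph{true path} is the leftmost path of nodes visited infinitely often. If all $V_j$ are finite, it is infinite. Otherwise it ends at a $j$-leaf, where $j$ is least such that $V_j$ is infinite. For $\tau$ on the true path, fix a stage $s_\tau>|\tau|$ from which on no node to the left of $\tau$ is visited.

\begin{claim}\label{cl:location}
From stage $s_\tau$ on, no test node properly preceding $\tau$ removes a number located beyond $\tau$. Moreover, every $n\in D$ with $n\geq s_\tau$ is located beyond $\tau$ from some stage on.
\end{claim}

\begin{proof}
A test node $\sigma\subsetneq\tau$ can remove a number from beyond $\tau$ only if $\sigma\fin\subseteq\tau$. It then visits $\sigma\infty$, which is to the left of $\tau$. This proves the first statement.

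A number $n\geq s_\tau$ is only ever placed beyond $\tau$ or to the right of $\tau$. At the end of a stage at which $\tau$ is visited, no blank number is located to the right of $\tau$. So if $n\in D$, then $n$ is beyond $\tau$ at the end of any such stage $s\geq n$. After that it can be moved only by a test node extending or equal to $\tau$, and so it remains beyond $\tau$.
\end{proof}

Assume the hypothesis of (1), and let $\tau$ be the $j$-leaf which ends the true path. The pair $(\zeta_j,g_j)$ is correct, so $\zeta_j$ has degree $z$. For almost every $m$, a number $n_m$ is placed at $\tau$ with tag $m$ at a stage $\geq s_\tau$. It is never removed by a test node, by Claim~\ref{cl:location}, and it is never dumped, since no later walk ends to the left of $\tau$. Thus it can be committed only by the tag rule, and $\nu(n_m)=\zeta_j(m)$. This shows that $z\leq x$. Conversely, by Claim~\ref{cl:location}, almost every number is eventually committed or turns out to be some $n_m$. Waiting for one of these events gives $\nu\leq\zeta_j\oplus\theta$. So $x\leq z\vee t=z$.

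Now assume the hypothesis of (2), and let $y\leq x$. By Lemma~\ref{lem:dist}, $y$ is the join of the degree of some $\nu\res W_j$ with a degree below $t$. Let $\sigma$ be the test node for $W_j$ on the true path.

Suppose first that $\tau=\sigma\fin$ is on the true path. Then at most one element of $D\cap W_j$ is $\geq s_\tau$. Indeed, two such elements would eventually stay beyond $\sigma\fin$ and cause a further visit to $\sigma\infty$. So almost every element of $W_j$ is eventually committed. Hence $\nu\res W_j\leq\theta$, and $y\leq t$.

Suppose instead that $\sigma\infty$ is on the true path. By induction on stages, every number placed beyond $\sigma\infty$ belongs to $W_j$: it was taken in hand either by $\sigma$, or by a later node from a location beyond $\sigma\infty$. By Claim~\ref{cl:location}, $W_j$ contains almost all of $D$. So almost every number eventually enters $W_j$ or is committed, and $\nu\leq(\nu\res W_j)\oplus\theta$. Moreover, for every $m$ the node $\sigma$ commits an element of $W_j$ to $m$, so $\theta\leq\nu\res W_j$. Therefore $y=x$.
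\end{proof}

\subsection{Procedures and variables}\label{sec:variables}
We apply Theorem~\ref{thm:switch} through the recursion theorem, in the following form. A \emph{procedure} is a program with oracle $\emptyset''$ which handles degrees by their indices. Since the ordering is c.e.\ in $\emptyset''$, a procedure can search for degrees satisfying finitely many given inequalities. It may also issue two special instructions.
\begin{itemize}
\item It may \emph{open a variable over $t$}, where $t$ is in the base. It then receives an index of a degree $X$.
\item At any later time it may \emph{close} this variable, once only, \emph{with value} $z$. The degree $z$ may be built from other variables, including ones opened after $X$.
\end{itemize}
A procedure may do this in several semilattices $\R(P)$ at once.

Formally, let $\Gamma_{e,k}$ be the program which runs the $e$th oracle program until that program closes its $k$th variable, and then outputs the value. The $k$th variable of our procedure, if opened over $t$, is the degree given by Theorem~\ref{thm:switch} for $t$ and $\Gamma_{e,k}$. The procedure now depends computably on $e$. By the recursion theorem we may assume that $e$ is an index of the procedure itself. For a variable $X$ opened over $t$ we then have:
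\begin{itemize}
\item[(V1)] $\pi X=t$;
\item[(V2)] if $X$ is closed with a value $z$ such that $\pi z=t$, then $X=z$;
\item[(V3)] if $X$ is never closed, then every $y<X$ satisfies $y\leq t$.
\end{itemize}

A variable is one fixed degree from the moment at which it is opened, and any inequality about it which a search finds is true. We use this in two ways. First, a procedure which is stuck in a search closes no further variables. So, \emph{to prove that a search ends, we may assume the conclusion of \textup{(V3)} for all variables which are currently open}. Second, we can exclude an inequality by instructing the procedure, should it find that inequality, to close variables with values which refute it.

\section{Building isomorphisms}\label{sec:iso}

Call an isomorphism $\R(P)\to\R(Q)$ \emph{effective} if both it and its inverse are induced by computable functions on indices. We build such isomorphisms by adding the nonmaximal elements one at a time, from the top down.

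\subsection{Adding a least element}

\begin{thm}\label{thm:extend}
Let $P$ and $Q$ be finite posets with least elements $p$ and $q$, each with at least two elements. Every effective isomorphism $h\colon\R(P_{>p})\to\R(Q_{>q})$ extends to an effective isomorphism $\R(P)\to\R(Q)$.
\end{thm}

\begin{proof}
Write $L_1=\R(P)$ and $L_2=\R(Q)$. We identify their bases by means of $h$, and call the common base $B$. An element of $L_1\times L_2$ is written $u=(u_1,u_2)$. Order and joins in the product are taken coordinatewise.

We describe a procedure which enumerates the graph of the required isomorphism. A \emph{generator of type $1$} is a pair $(x,X)$, where $x\in L_1$ and $X\in L_2$ is a variable which was opened over $\pi x$ and has not yet been closed. A \emph{generator of type $2$} is a pair $(X,x)$ with the roles of $L_1$ and $L_2$ exchanged. The procedure maintains a finite set $G$ of generators, no two of which use the same variable. Let
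\[
\langle G\rangle=\Big\{(t,t)\vee\bigvee F: t\in B,\ F\subseteq G\Big\}.
\]
By (V1), and since $\pi$ preserves joins,
\begin{equation}\label{eq:samepi}
\pi u_1=\pi u_2\quad\text{for all }u\in\langle G\rangle .
\end{equation}
The set $G$ will change, but $\langle G\rangle$ will only grow. A \emph{request} for $G$ is a triple $(i,u,v)$ with $i\in\{1,2\}$, $u,v\in\langle G\rangle$, and $u_i\leq v_i$. The set of requests for $G$ is c.e.\ in $\emptyset''$. To \emph{serve} a request is to ensure that $u\leq v$.

\subsubsection*{The construction}
Start with $G=\emptyset$. In round $r$, for $i=1,2$, add to $G$ a generator of type $i$ whose $i$th coordinate is the degree in $L_i$ with index $r$, opening a new variable for the other coordinate. Start an enumeration of the requests for the present $G$, and run $r$ steps of every enumeration started so far. Then serve, one after another, the finitely many requests obtained.

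We explain how to serve a request $(1,u,v)$; the other case is symmetric. First search for expressions in terms of the current $G$,
\[
u=(t_u,t_u)\vee\bigvee G_u,\qquad v=(t_v,t_v)\vee\bigvee G_v .
\]
They exist because $\langle G\rangle$ has only grown. If $t\in B$ and $t\leq u_1$, then $t\leq\pi v_1=\pi v_2$. Thus
\begin{equation}\label{eq:base}
(t,t)\leq v\quad\text{for all }t\in B\text{ with }t\leq u_1 .
\end{equation}
So it suffices to ensure that $g\leq v$ for every $g\in G_u\smallsetminus G_v$. Let $F_1$ and $F_2$ be the sets of generators of types $1$ and $2$ in $G_u\smallsetminus G_v$. Let $A$ and $C$ be the sets of generators of types $1$ and $2$ in $G_v$.

\smallskip
\emph{Step 1.} For each $g\in F_1$, search for degrees $x_{g,a}\leq a_1$, one for each $a\in A$, and for a set $C_g\subseteq C$, such that
\begin{equation}\label{eq:split}
g_1=\pi g_1\vee\bigvee_{a\in A}x_{g,a}\vee\bigvee_{c\in C_g}c_1 .
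\end{equation}

\emph{Step 2.} For each $g\in F_2$, search until one of the following is found:
\begin{itemize}
\item[(a)] an element $a(g)\in A$ with $g_1\leq a(g)_1$;
\item[(b)] the inequality $g_1\leq\pi g_1$;
\item[(c)] an element $c\in C$ with $g_1\leq c_1$.
\end{itemize}
If (b) or (c) is found, close the variable $g_1$ with value $\pi g_1\vee\bk$, where $\bk\neq0$ and $\pi\bk=0$ (Lemma~\ref{lem:basic}). In case (c), also close the variable $c_1$ with value $\pi c_1$. Then halt.

\smallskip
\emph{Step 3.} Opening new variables in $L_2$, create generators of type $1$
\[
d^{g,a}=(x_{g,a},X_{g,a})\quad(g\in F_1,\ a\in A),\qquad
a^*=(a_1,X_a)\quad(a\in A).
\]
Let $G'$ be obtained from $G$ by removing $F_1\cup A$ and adding these generators. For $g\in F_1$ and $a\in A$, define elements of $\langle G'\rangle$ by
\begin{align*}
\hat g&=(\pi g_1,\pi g_1)\vee\bigvee_{a\in A}d^{g,a}\vee\bigvee C_g,\\
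\hat a&=a^*\vee\bigvee_{g\in F_1}d^{g,a}\vee\bigvee\{g\in F_2:a(g)=a\}.
\end{align*}
For each $w\in F_1\cup A$, close the variable $w_2$ with value $\hat w_2$. Replace $G$ by $G'$.

\subsubsection*{The verification}

\begin{claim}
The searches in Steps 1 and 2 end, and the search in Step 2 always finds \textup{(a)}.
\end{claim}

\begin{proof}
In proving that the searches end, we may assume the conclusion of (V3) for the variables $c_1$ with $c\in C\cup F_2$. Let $g\in F_1\cup F_2$. Since $g_1\leq v_1$, distributivity gives
\[
g_1=t\vee\bigvee_{a\in A}x_a\vee\bigvee_{c\in C}x_c,
\qquad t\leq t_v,\quad x_a\leq a_1,\quad x_c\leq c_1 .
\]
Suppose that $g\in F_1$. Each $x_c$ either equals $c_1$ or lies in $B$, and every element of $B$ below $g_1$ is below $\pi g_1$. This gives \eqref{eq:split}.

Suppose that $g\in F_2$. If all the displayed pieces are strictly below $g_1$, then they are all below $\pi g_1$, and (b) holds. Otherwise $g_1$ equals one of the pieces, and one of (a), (b), (c) holds. So both searches end.

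Finally, suppose that (b) or (c) is found. By (V2), $g_1=\pi g_1\vee\bk$, so $g_1\notin B$. This refutes (b). In case (c), the variable $c_1$ is different from the variable $g_1$, because $g\notin G_v$. By (V2), $c_1=\pi c_1\in B$. Since $B$ is an ideal, this refutes (c).
\end{proof}

\begin{claim}
After Step 3 we have $\langle G\rangle\subseteq\langle G'\rangle$ and $u\leq v$.
\end{claim}

\begin{proof}
Let $w\in F_1\cup A$. Then $\hat w_1=w_1$. For $w\in F_1$ this is \eqref{eq:split}. For $w=a\in A$ it holds because $a^*_1=a_1$, and the other terms of $\hat a$ have first coordinate below $a_1$. By \eqref{eq:samepi} for $G'$, we get $\pi\hat w_2=\pi w_1$, which is the degree over which $w_2$ was opened. So $w_2=\hat w_2$ by (V2), and $w=\hat w\in\langle G'\rangle$. This proves the inclusion.

If $g\in F_2$, then $g\leq\hat a=a\leq v$ for $a=a(g)$. If $g\in F_1$, then each term of $\hat g$ is below $v$. Indeed, $(\pi g_1,\pi g_1)\leq v$ by \eqref{eq:base}, $d^{g,a}\leq\hat a=a\leq v$, and $C_g\subseteq G_v$. Hence $g=\hat g\leq v$. So $u\leq v$.
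\end{proof}

Thus every round ends and every request is served. Let $M$ be the union of the sets $\langle G\rangle$ over the whole run. For $u,v\in M$ we have
\[
u_1\leq v_1\iff u_2\leq v_2 ,
\]
and both coordinate projections of $M$ are onto. So $M$ is the graph of an isomorphism $H\colon L_1\to L_2$. It extends $h$, since $M$ contains every $(t,t)$ with $t\in B$.

It remains to check effectiveness. Given an index $r$ of $x\in L_1$, let $\Gamma$ be the program which runs the procedure up to round $r$ and outputs the second coordinate of the generator of type $1$ added for $x$. This output is an index of $H(x)$, and $\pi H(x)=h(\pi x)$ by \eqref{eq:samepi}. We can compute an index of $h(\pi x)$ from $r$. Theorem~\ref{thm:switch}, applied to $h(\pi x)$ and $\Gamma$, therefore computes an index of $H(x)$ without any oracle. The same argument applies to $H^{-1}$.
\end{proof}

\subsection{Arbitrary finite posets}

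\begin{thm}\label{thm:sufficient}
For every isomorphism $\varphi\colon P^\circ\to Q^\circ$ there is an effective isomorphism $\R(P)\to\R(Q)$ which sends $\bu_p$ to $\bu_{\varphi(p)}$ for all $p\in P^\circ$.
\end{thm}

\begin{proof}
Identify $P^\circ$ and $Q^\circ$ by $\varphi$, and call this poset $N$. For an upward closed $T\subseteq N$, let $P_T$ consist of $T$ and all maximal elements of $P$, and define $Q_T$ likewise. These sets are upward closed in $P$ and $Q$. Enlarging $T$ one element at a time, we construct effective isomorphisms $h_T\colon\R(P_T)\to\R(Q_T)$ with $h_T(\bu_r)=\bu_r$ for all $r\in T$.

If $T=\emptyset$, then $P_T$ and $Q_T$ are antichains, and both semilattices are $\{0\}$. Suppose that $h_T$ is given. Let $p$ be maximal in $N\smallsetminus T$, and put $T'=T\cup\{p\}$. In both semilattices, $\bb_p$ is the join of the $\bu_r$ with $r\in T$ and $r>p$, because maximal elements contribute $0$. So $h_T(\bb_p)=\bb_p$, and $h_T$ restricts to an effective isomorphism $\R(P_{>p})\to\R(Q_{>p})$. By Theorem~\ref{thm:extend}, this restriction extends to an effective isomorphism $H\colon\R(P_{\geq p})\to\R(Q_{\geq p})$. Being an isomorphism, $H$ sends $\bu_p$ to $\bu_p$.

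We now glue $h_T$ and $H$. We have $P_{T'}=P_T\cup P_{\geq p}$ and $P_T\cap P_{\geq p}=P_{>p}$. By \eqref{eq:proj}, the map $x\mapsto(x^{P_T},x^{P_{\geq p}})$ is an isomorphism from $\R(P_{T'})$ onto
\[
\{(y,z)\in\R(P_T)\times\R(P_{\geq p}): y\wedge\bb_p=z\wedge\bb_p\},
\]
with inverse $(y,z)\mapsto y\vee z$. The same holds for $Q$. The isomorphisms $h_T$ and $H$ preserve $\bb_p$ and agree below it, so together they map the displayed poset onto its counterpart for $Q$. Hence
\[
h_{T'}(x)=h_T(x^{P_T})\vee H(x^{P_{\geq p}})
\]
defines an isomorphism extending both $h_T$ and $H$. This formula and the corresponding one for the inverse show that it is effective. The case $T=N$ is the theorem.
\end{proof}

\section{Defining the nonmaximal elements}\label{sec:def}

We now recover $P^\circ$ from $\R(P)$. The degrees $\bu_p$ have an infimum with every degree, but so do many other degrees, such as the minimal ones. To tell them apart we need pairs without infima, which we again obtain from variables.

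For the next two lemmas fix $p\in P^\circ$, write $\bu=\bu_p$ and $\bb=\bb_p$, and work in $\R(P_{\geq p})$. All variables are opened over $\bb$, so (V2) applies to any value between $\bb$ and $\bu$. Let
\[
\mathcal J=\{x:\bb\leq x<\bu\}.
\]
By Lemma~\ref{lem:basic}, $\mathcal J$ contains $\bb$ and is closed under joins.

\begin{lemma}\label{lem:up}
From an index of $c\in\mathcal J$ one can compute an index of some $c'\in\mathcal J$ with $c<c'$.
\end{lemma}

\begin{proof}
Open a variable $X$, and search for one of the inequalities $X\leq c$ and $\bu\leq X$. If the first is found, close $X$ with value $\bu$. If the second is found, close $X$ with value $\bb$. By (V2), either action refutes what was found. So neither inequality holds, and we may take $c'=c\vee X$. The recursion theorem with parameters makes this uniform in $c$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $m_0\leq m_1\leq\cdots$ be a $\emptyset''$-computable sequence in $\mathcal J$, and let $c\in\mathcal J$. There is an $x\in\mathcal J$ above all the $m_i$ such that every common lower bound of $x$ and $c$ is below some $m_i$.
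\end{lemma}

\begin{proof}
Open a variable $X_0$, and put $x=X_0$ and $m_{-1}=\bb$. At the start of round $i$ the variable $X_i$ is open, and $x=m_{i-1}\vee X_i$. Round $i$ is as follows.
\begin{enumerate}
\item Run $i$ steps of a search for the inequality $\bu\leq x$. If it is found, close $X_i$ with value $\bb$ and halt.
\item Run $i$ steps of an enumeration of the common lower bounds of $x$ and $c$. For each $w$ obtained, search for one of the inequalities $w\leq m_{i-1}$ and $X_i\leq c$. If the second is found, close $X_i$ with value $\bu$ and halt.
\item Open $X_{i+1}$, and close $X_i$ with value $m_i\vee X_{i+1}$.
\end{enumerate}
Halting in (1) would give $\bu\leq x=m_{i-1}$, and halting in (2) would give $\bu=X_i\leq c$. So the procedure does not halt.

To see that the search in (2) ends, write $w=w'\vee w''$ with $w'\leq m_{i-1}$ and $w''\leq X_i$. We may assume the conclusion of (V3) for $X_i$. So either $w''\leq\bb$, in which case $w\leq m_{i-1}$, or $w''=X_i$, in which case $X_i\leq w\leq c$.

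Thus all rounds are completed. By (3), $x$ is above every $m_i$. By (1), $x\neq\bu$. By (2), every common lower bound of $x$ and $c$ is below some $m_i$.
\end{proof}

\begin{thm}\label{thm:definable}
A degree $a\in\R(P)$ equals $\bu_p$ for some $p\in P^\circ$ if and only if the following hold:
\begin{enumerate}
\item $a$ is join-irreducible;
\item $a\wedge x$ exists for every $x\in\R(P)$;
\item for every $d<a$, some two degrees between $d$ and $a$ have no infimum.
\end{enumerate}
\end{thm}

\begin{proof}
$(\Rightarrow)$ Let $a=\bu_p$. We have already seen (1) and (2). Given $d<a$, put $m_0=d\vee\bb_p$, which is in $\mathcal J$ by (1). Lemma~\ref{lem:up} extends $m_0$ to a computable strictly increasing sequence $(m_i)$ in $\mathcal J$. Lemma~\ref{lem:exact}, with $c=\bb_p$, gives an upper bound $y\in\mathcal J$ of this sequence. A second application, with $c=y$, gives $z\in\mathcal J$ such that the common lower bounds of $y$ and $z$ are exactly the degrees below some $m_i$. So $y$ and $z$ have no infimum.

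$(\Leftarrow)$ By \eqref{eq:proj}, $a$ is the join of the degrees $a\wedge\bu_p$ for $p\in P$. By (1), $a\leq\bu_p$ for some $p$. Choose $p$ maximal with this property. Since $a\neq0$, we have $p\in P^\circ$. Put
\[
d=a\wedge\bb_p=\bigvee_{q>p}(a\wedge\bu_q).
\]
By (1) and the choice of $p$, we have $d<a$.

Suppose towards a contradiction that $a<\bu_p$. Then $c=a\vee\bb_p$ belongs to $\mathcal J$. By (3), take $y,z$ between $d$ and $a$ with no infimum, and let $I$ be the ideal of their common lower bounds. This ideal is c.e.\ in $\emptyset''$ and has no greatest element. Choose a $\emptyset''$-computable sequence $d=j_0\leq j_1\leq\cdots$ cofinal in $I$. Apply Lemma~\ref{lem:exact} to $m_i=j_i\vee\bb_p$ and $c$, obtaining $x$.

Every element of $I$ is below both $x$ and $a$. Conversely, let $w\leq x,a$. Then $w\leq j_i\vee\bb_p$ for some $i$, and distributivity gives
\[
w\leq j_i\vee(w\wedge\bb_p)\leq j_i\vee d=j_i .
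\]
So the common lower bounds of $x$ and $a$ form the ideal $I$. This contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:sufficient} shows that (1) implies (2), and the implications from (2) to (3) and from (3) to (4) are trivial. By Theorem~\ref{thm:definable} and Lemma~\ref{lem:basic}(2), a single first-order formula defines, in every $\R(P)$, a subposet which is anti-isomorphic to $P^\circ$. As this subposet is finite, its isomorphism type is determined by the theory of $\R(P)$. So (4) implies (1).
\end{proof}

\section{Many-one degrees and finite equivalence relations}\label{sec:cons}

We end with two consequences. The first uses the effectiveness of our isomorphisms. As usual, we disregard the $m$-degrees of $\emptyset$ and $\omega$.

\begin{corollary}
Every finite group acts faithfully on the c.e.\ $m$-degrees by automorphisms which are induced by computable functions on indices.
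\end{corollary}

\begin{proof}
Let $P_k$ consist of a least element $0$ and maximal elements $1,\dots,k$. The c.e.\ $m$-degrees are $\R(P_1)$, which is effectively isomorphic to $\R(P_k)$ by Theorem~\ref{thm:sufficient}. The symmetric group $S_k$ acts effectively on $\R(P_k)$ by permuting the maximal elements. Let $\kappa_i$ have value $i$ on the halting set and $0$ elsewhere. If $i\neq j$, a reduction of $\kappa_i$ to $\kappa_j$ would have to return the element $i$ exactly on the halting set, which is impossible. So the action is faithful.
\end{proof}

The second consequence locates our semilattices in $\ER$. Following~\cite{ABS}, let $\mathbf F_k$ be the set of degrees of equivalence relations with exactly $k$ classes.

\begin{prop}\label{prop:interval}
If $P$ has $k\geq2$ elements, then $\R(P)$ is isomorphic to an interval of $\ER$ contained in $\mathbf F_k$.
\end{prop}

\begin{proof}
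We use $\leq$ and $\oplus$ for arbitrary functions from $\omega$ to $P$. Let $\upsilon$ be a total $P$-map of greatest degree, and let $\rho\colon\omega\to P$ be $1$-generic relative to $\emptyset'$. By genericity, no partial $\emptyset'$-computable function agrees with $\rho$ on an infinite c.e.\ set. All total $P$-maps are $\emptyset'$-computable. Hence, for total $P$-maps $\nu$ and $\nu'$, a reduction of $\nu$ to $\rho\oplus\nu'$ uses only finitely many arguments of $\rho$. Therefore
\begin{equation}\label{eq:cancel}
\rho\oplus\nu\leq\rho\oplus\nu'\iff\nu\leq\nu' .
\end{equation}

Next, suppose that $\lambda$ is a permutation of $P$ and $\lambda\circ\rho\leq\rho\oplus\upsilon$. By the same property of $\rho$, the reduction sends almost every $n$ to an argument $f(n)$ of $\rho$, so that $\lambda(\rho(n))=\rho(f(n))$. Genericity forces $f(n)=n$ for almost all $n$. Since $\rho$ takes each value infinitely often, $\lambda$ is the identity.

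Now let $\mu$ and $\mu'$ be total functions onto $P$, with $\rho\leq\mu$ and $\mu'\leq\rho\oplus\upsilon$. If $E_\mu\leq_cE_{\mu'}$, then $\lambda\circ\mu\leq\mu'$ for some permutation $\lambda$, which must be the identity by the last paragraph. Thus
\begin{equation}\label{eq:kernel}
E_\mu\leq_cE_{\mu'}\iff\mu\leq\mu' .
\end{equation}
By \eqref{eq:cancel} and \eqref{eq:kernel}, $\nu\mapsto E_{\rho\oplus\nu}$ embeds $\R(P)$ into the interval between $E_\rho$ and $E_{\rho\oplus\upsilon}$.

Any relation in this interval has $k$ classes and is of the form $E_\mu$ with $\mu\leq\rho\oplus\upsilon$. By \eqref{eq:kernel}, $\rho\leq\mu$. As in Lemma~\ref{lem:dist}, it follows that $\mu\equiv\rho\oplus(\upsilon\res W)$ for some c.e.\ set $W$. So the embedding is onto.
\end{proof}

Theorem~\ref{thm:main} determines which of these intervals are isomorphic. Its proof depends on the sets $\nu^{-1}(U)$ being c.e., which fails at higher levels of the arithmetical hierarchy. We ask:

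\begin{question}
For $n\geq2$, when do two finite families of $\Sigma^0_n$ sets have isomorphic semilattices of $\Sigma^0_n$-computable numberings?
\end{question}

\end{document}
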